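\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\hG}{\widehat G}
\newcommand{\hP}{\widehat P}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Semigroup C*-algebras from acylindrically hyperbolic groups]{Nuclear semigroup C*-algebras arising from acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 20F65; Secondary 46L35, 46L80, 20F60}

\begin{abstract}
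We show that every countable torsion-free acylindrically hyperbolic group is the group of left fractions of a right LCM monoid whose semigroup C*-algebra is the Cuntz algebra $\cO_\infty$. The monoid is the positive cone of a quasi-lattice order, and it determines the group. In particular, groups with property (T) and non-exact groups occur, so that nuclearity can hold when no controlled map is available. As an application, each of these groups acts amenably on the non-compact Cantor space in such a way that every compact set can be moved into every non-empty open set.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

The reduced C*-algebra of a discrete group is nuclear precisely when the group is amenable. For a submonoid $P$ of a group $G$, the link between $G$ and the semigroup C*-algebra $C^*_\lambda(P)$ is looser, because $P$ need not remember $G$. A free monoid generates a free group, but also a metabelian one. This ambiguity disappears if $G$ is a group of fractions of $P$. If $G=PP^{-1}$, then $C^*_\lambda(P)$ is nuclear if and only if $G$ is amenable (see \cite{Nica} and \cite[\S~5]{CELY}). If instead $G=P^{-1}P$, which is the Ore condition used to dilate semigroup actions, then $P$ still determines $G$. We ask which groups arise in this way from monoids with nuclear C*-algebras.

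The standard route to nuclearity goes through a homomorphism to an amenable group, either an embedding or a controlled map \cite{LR,CL,HNSY}. Chen and Li \cite{ChL} use both for monoids arising from graphs of monoids. For trees of positive cones of subgroups of $\mathbb R$, they find that nuclearity is equivalent to embeddability into an amenable group \cite[Remark~7.6]{ChL}. Whether this holds in general was asked in \cite[\S~5.11]{CELY}. Dor-On and B.~Li \cite{DL} recently gave a counterexample, a semidirect product $\mathbb N^{(I)}\rtimes\mathbb F_n^+$. Their proof of nuclearity again uses a controlled map to $\Zz$, and their ambient group is not a group of fractions.

The purpose of this paper is to show that the group of fractions can be prescribed within a very large class of non-amenable groups, while the C*-algebra stays fixed.

\begin{theorem*}[see Theorem~\ref{thm:main}]
Let $G$ be a countable, torsion-free, acylindrically hyperbolic group. Then there is a right LCM submonoid $P\subseteq G$ without non-trivial units such that
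$$G=P^{-1}P\qquad\text{and}\qquad C^*_\lambda(P)\cong\cO_\infty.$$
\end{theorem*}

The pair $(G,P)$ is quasi-lattice ordered and amenable in the sense of Nica \cite{Nica}. Torsion-freeness is necessary (Lemma~\ref{lem:fractions}). The theorem applies to all non-cyclic torsion-free hyperbolic groups. It also applies to the torsion-free finite index subgroups of mapping class groups of closed surfaces of genus at least two and of ${\rm Out}(\mathbb F_n)$, $n\geq2$, and to many fundamental groups of graphs of groups (see \cite{Osin,MO}). Here are some consequences.
\begin{itemize}
\item If $G$ has property (T), then every homomorphism from $P$ to an amenable group has finite image. So $C^*_\lambda(P)$ is nuclear, although there is no non-trivial controlled map to an amenable group (Corollary~\ref{cor:groups}).
\item For every countable torsion-free group $H$, there is a right LCM monoid $P$ with $C^*_\lambda(P)\cong\cO_\infty$ which embeds into a group, but only into groups containing $H$. In particular, nuclearity does not imply embeddability into an exact group (Corollary~\ref{cor:groups}).
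\item Every $G$ as in the theorem, exact or not, has an amenable action on the non-compact Cantor space which moves every compact set into every non-empty open set (Corollary~\ref{cor:action}).
\end{itemize}

We obtain $P$ as an increasing union of quasi-lattice cones. Each step gives a lower bound to one more finite subset of $G$. We adjoin this lower bound formally, together with all the joins it forces. This produces a poset with several $G$-orbits. Copies of the poset are glued along a tree to make the action transitive, and the stable letters are then replaced by long elements of $G$. The difficulty is to keep control of the joins once the relations of $G$ have been imposed. Our main tool is a four-point inequality which says that increasing geodesics never run against each other for long. It survives each step, and it implies that only finitely many orbits of joins are needed. Nuclearity then comes from the action of $G$ on a Gromov boundary.

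Several ingredients are borrowed. The gluing of posets is a version of the universal monoid of a category, as studied by Dehornoy and Wehrung \cite{DW,Weh}. The long elements are found by a ping-pong argument in the spirit of \cite{AD}, using the projections of \cite{BBF,DGO}. Boundary amenability rests on a theorem of Oyakawa \cite{Oya}, and the K-theory formula is due to Cuntz, Echterhoff and Li \cite{CEL}.

\begin{remark*}
Our monoids are not finitely generated. This is unavoidable, since otherwise $C^*_\lambda(P)$ would contain the compact operators. We do not characterize all groups of fractions of monoids with nuclear C*-algebras. For instance, our method says nothing about lattices in simple Lie groups of higher rank.
\end{remark*}

\section{Cones, their C*-algebras and groupoid models}
\label{s:cones}

Let $G$ be a countable group with identity $e$. A \emph{cone} is a submonoid $P\subseteq G$ with $P\cap P^{-1}=\{e\}$. It defines a left invariant partial order, with $x\leq y$ if $y\in xP$. We call $P$ a \emph{quasi-lattice cone} if any $x,y\in G$ with a common upper bound have a least one, the \emph{join} $x\vee y$. The monoid $P$ is \emph{right LCM} if this holds for all $x,y\in P$. We have $G=P^{-1}P$ if and only if every finite subset of $G$ has a lower bound. In that case, a right LCM cone is a quasi-lattice cone, by translation.

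The C*-algebra $C^*_\lambda(P)$ is generated by the isometries $\lambda_p\colon\delta_x\mapsto\delta_{px}$ on $\ell^2P$. Right multiplication gives rise to $C^*_\rho(P)$.

\begin{lemma}
\label{lem:fractions}
Let $P$ be a right LCM cone with $G=P^{-1}P$.
\begin{enumerate}
\item[(i)] $G$ is torsion-free.
\item[(ii)] Every homomorphism from $P$ to a group extends to $G$. If it is injective, then so is the extension.
\item[(iii)] $C^*_\lambda(G)$ is a quotient of $C^*_\rho(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The argument is similar to \cite{Deh}. Given a finite subgroup $H$, choose $a\in G$ with $aH\subseteq P$. Then $a$ is an upper bound of $aHa^{-1}$. The join of this finite group is fixed under left multiplication by its elements, so $H$ is trivial.

(ii) is the universal property of the group of fractions. For (iii), the opposite monoid of $P$ is left reversible, so its boundary quotient is $C^*_\lambda(G)$. See \cite[\S~5.4 and \S~5.7]{CELY}.
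\end{proof}

Let $P$ be a quasi-lattice cone. An \emph{ideal} is a non-empty subset of $G$ which is downward closed and upward directed. The ideals form a locally compact $G$-space $\Omega\subseteq\{0,1\}^G$, in which the \emph{principal} ideals $gP^{-1}$ form a dense free orbit. The sets $V_g:=\{\omega\in\Omega: g\in\omega\}$ are compact and open. We will use the following facts (see \cite{Nica,Li} and \cite[Theorem~5.6.44]{CELY}).
\begin{enumerate}
\item[(G1)] $C^*_\lambda(P)$ is isomorphic to the full corner of $C_0(\Omega)\rtimes_rG$ defined by $1_{V_e}$.
\item[(G2)] $C^*_\lambda(P)$ is nuclear if and only if $G\curvearrowright\Omega$ is amenable. In that case, every Nica covariant representation of $P$ generates a nuclear C*-algebra.
\end{enumerate}
Here a representation $p\mapsto v_p$ by isometries is Nica covariant if $v_pv_p^*v_qv_q^*$ equals $v_{p\vee q}v_{p\vee q}^*$ when $p\vee q$ exists, and $0$ otherwise.

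\section{Paths in acylindrically hyperbolic groups}

\subsection{Preliminaries}

From now on, $G$ is countable, torsion-free and acylindrically hyperbolic in the sense of \cite{Osin}.

\begin{theorem}[{\cite[Theorem~1.1]{Oya}}]
\label{thm:Oya}
There is a possibly infinite generating set of $G$ with the following properties. The Cayley graph is hyperbolic, its Gromov boundary $\partial G$ has more than two points, $G$ acts acylindrically on the Cayley graph, and the orbit equivalence relation of $G\curvearrowright\partial G$ is hyperfinite.
\end{theorem}

Let $d$ be the corresponding word metric. Write $|g|:=d(e,g)$ and $(x|y)_v:=\frac12(d(x,v)+d(y,v)-d(x,y))$. Fix $\delta$ with $(x|y)_v\geq\min\{(x|w)_v,(w|y)_v\}-\delta$ for all $x,y,v,w$. Acylindricity means that for every $r$ there are $R,N$ such that, whenever $d(x,y)\geq R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $r$. We use the Morse lemma and approximation by trees as in \cite{GH}. The symbol $O(1)$ denotes a quantity whose absolute value is bounded in terms of the data fixed at that point.

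The group $G$ contains a loxodromic element, and the maximal virtually cyclic subgroup containing it is almost malnormal \cite{Osin,DGO}. As $G$ is torsion-free, this subgroup is of the form $\zz$, and
\begin{equation}
\label{e:malnormal}
\zz\cap u\zz u^{-1}=\{e\}\quad\text{for all }u\notin\zz.
\end{equation}
By a \emph{coset} we mean a left coset of $\zz$. For each coset $Y$, choose a point $\pi_Y(e)\in Y$ nearest to $e$. Set $\pi_Y(x):=x\pi_{x^{-1}Y}(e)$ and $d_Y(x,y):=d(\pi_Y(x),\pi_Y(y))$. So $\pi_Y$ is a nearest point projection and $d_{gY}(gx,gy)=d_Y(x,y)$. There is $\theta\geq1$ with the following standard properties (see \cite{BBF} and \cite[\S~4.5]{DGO}).
\begin{enumerate}
\item[(P1)] If $x,y$ lie in a common coset different from $Y$, then $d_Y(x,y)\leq\theta$.
\item[(P2)] If $Y\neq Y'$, $y\in Y$, $y'\in Y'$ and $x\in G$, then $\min\{d_Y(x,y'),d_{Y'}(x,y)\}\leq\theta$.
\item[(P3)] If $d_Y(x,y)>\theta$, then $d(x,y)\geq d(x,\pi_Y(x))+d_Y(x,y)+d(\pi_Y(y),y)-\theta$.
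\end{enumerate}

\begin{definition}
Set $\|g\|:=\sup_Yd_Y(e,g)$. A subset of $G$ is called small if $\|\cdot\|$ is bounded on it.
\end{definition}

We have $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$, and (P3) gives $\|g\|\leq|g|+\theta$. So finite sets are small, and smallness passes to finite unions, products and inverses. The group $G$ is not small, because $\|z^n\|\geq|z^n|$.

\subsection{Chains}

Fix $M\geq0$ and put $K:=M+2\theta$. A \emph{chain} from $x$ to $y$ is a sequence
$$x=y_0',\ y_1,\ y_1',\ \dotsc,\ y_m,\ y_m',\ y_{m+1}=y$$
such that $y_k,y_k'$ lie in a coset $Y_k$ and $d(y_k,y_k')>6K$ for $1\leq k\leq m$, consecutive cosets are distinct, and $\|(y_k')^{-1}y_{k+1}\|\leq M$ for $0\leq k\leq m$. We call the pairs $(y_k,y_k')$ the \emph{markers} of the chain. The part of a chain between any two of its points is again a chain, after repeating an endpoint if necessary.

\begin{lemma}
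\label{lem:chain}
Every chain has the following properties, where $1\leq k\leq m$.
\begin{enumerate}
\item[(i)] $d(\pi_{Y_k}(x),y_k)\leq K$ and $d(\pi_{Y_k}(y),y_k')\leq K$.
\item[(ii)] $d_Y(x,y)\leq K$ for all $Y\notin\{Y_1,\dotsc,Y_m\}$.
\item[(iii)] $d(x,y)\geq d(x,y_k)+d(y_k,y_k')+d(y_k',y)-5K$.
\item[(iv)] $d(x,y)\geq\sum_{l=0}^md(y_l',y_{l+1})+\sum_{l=1}^m(d(y_l,y_l')-5K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We prove the first inequality by induction on $k$; the second one is symmetric. The case $k=1$ is clear. If it holds for $k$, then $d_{Y_k}(x,y_{k+1})>6K-K-M>\theta$. So $d_{Y_{k+1}}(x,y_k')\leq\theta$ by (P2), and thus $d_{Y_{k+1}}(x,y_{k+1})\leq\theta+M$.

(ii) Pick $w\in Y$. By (i), for each $k$ we have $d_{Y_k}(x,w)>\theta$ or $d_{Y_k}(y,w)>\theta$. In the first case, (P2) gives $d_Y(x,v)\leq\theta$ for all $v\in Y_k$, and we call $k$ early. Otherwise $d_Y(y,v)\leq\theta$ for all $v\in Y_k$, and we call $k$ late. Declare $0$ early and $m+1$ late. If $l$ is early and $l+1$ is late, then $d_Y(x,y)\leq\theta+d_Y(y_l',y_{l+1})+\theta\leq K$.

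(iii) follows from (i) and (P3), and (iv) follows from (iii) by induction on $m$.
\end{proof}

\subsection{Paths}

Let $W=W^{-1}$ be a small set containing $e$, and let $t_0,\dotsc,t_n\in G$. A \emph{path} is a sequence of \emph{vertices} $x_0,\dotsc,x_m\in G$, together with expressions
$$x_{k-1}^{-1}x_k=t_{i_k}^{-1}g_kt_{j_k},\qquad\text{where }g_k\in W,\quad(g_k,j_k)\neq(e,i_k),\quad j_k\neq i_{k+1}.$$
Subpaths and reversals of paths are paths.

\begin{proposition}
\label{prop:paths}
Given $W$ and $n$, there are $t_0,\dotsc,t_n\in G$ and $C\geq0$ such that every path satisfies the following.
\begin{enumerate}
\item[(a)] $d(x_0,x_m)\geq\sum_{k=1}^m(|g_k|+1)$ and $\|x_0^{-1}x_m\|\leq C$.
\item[(b)] $(x_0|x_m)_{x_k}\leq C$ for all $k$.
\item[(c)] If $x_0',\dotsc,x'_{m'}$ is another path, $(x_0|x_0')_{x_k}>C$ and $(x_m|x'_{m'})_{x_k}>C$, then $x_k\in\{x_0',\dotsc,x'_{m'}\}$.
\end{enumerate}
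\end{proposition}
\begin{proof}
Fix $u\notin\zz$ and a bound $M_0$ for $\|\cdot\|$ on $W\cup\{u\}$. Choose $L\geq1$ such that $|z^l|>2M_0+2\theta$ whenever $|l|\geq L$, and put $h_j:=z^{(j+1)L}u$. We claim that
\begin{equation}
\label{e:h}
h_i^{-1}gh_j\notin\zz\quad\text{whenever }g\in W\text{ and }(g,j)\neq(e,i).
\end{equation}
Suppose that $h_i$ and $gh_j$ lie in the same coset, and write $Z:=\zz$. The points $\pi_Z(h_i)$ and $\pi_Z(g)$ are within $M_0$ of $z^{(i+1)L}$ and $e$, so $d_Z(h_i,g)>\theta$. In the same way $d_{gZ}(gh_j,e)>2\theta$, so $d_{gZ}(h_i,e)>\theta$ by (P1). Now (P2) forces $gZ=Z$, and \eqref{e:malnormal} gives $g=z^{(i-j)L}$. Since $|g|=d_Z(e,g)\leq M_0$, we get $i=j$ and $g=e$. This proves \eqref{e:h}.

Let $M$ bound $\|\cdot\|$ on $u$, on the $h_j$ and on the sets $h_i^{-1}Wh_j$, and put $K:=M+2\theta$. Choose positive integers $a_j,b_j$ such that the $2n+2$ numbers $|z^{a_j}|,|z^{b_j}|$ differ pairwise by more than $6K$ and all exceed $11K+|u|+\max_j|h_j|$. Define
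$$t_j:=h_jz^{a_j}uz^{b_j}h_j^{-1},\qquad\text{so that}\qquad t_i^{-1}gt_j=h_i\,z^{-b_i}u^{-1}z^{-a_i}\,(h_i^{-1}gh_j)\,z^{a_j}uz^{b_j}\,h_j^{-1}.$$
By \eqref{e:h}, spelling out a path gives a chain from $x_0$ to $x_m$ whose markers are the displayed powers of $z$. Each letter $t_j^{\pm1}$ contributes a marker of type $a_j$ and one of type $b_j$. Consecutive markers from different letters are both of $a$-type or both of $b$-type.

The first part of (a) follows from Lemma~\ref{lem:chain}~(iv), and the second from (i) and (ii) of that lemma. If $m\geq1$, each vertex is within $\max_j|h_j|$ of an endpoint of a marker, so (b) follows from Lemma~\ref{lem:chain}~(iii).

In (c), we must have $m\geq1$. Consider a letter $t_j^{\pm1}$ adjacent to $v:=x_k$, and put $w:=vh_jz^{-b_j}u^{-1}$. The two markers of this letter lie in $Y:=w\zz$ and $Y':=wu\zz$, and have $w$ and $wu$ among their endpoints. By Lemma~\ref{lem:chain}~(i), the projections of $x_0$ and $x_m$ to $Y$ and $Y'$ are within $O(1)$ of $v$. If $d_Y(x_0,x_0')>\theta$, then (P3) gives $(x_0|x_0')_{\pi_Y(x_0)}\leq\theta$, and so $(x_0|x_0')_v=O(1)$. Hence, if $C$ is large enough, the hypothesis of (c) implies
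$$d_Y(x_0,x_0')\leq\theta,\qquad d_Y(x_m,x'_{m'})\leq\theta,$$
and likewise for $Y'$.

It follows that $d_Y(x_0',x'_{m'})>K$. By Lemma~\ref{lem:chain}~(ii), the second chain has a marker in $Y$. By Lemma~\ref{lem:chain}~(i), its endpoints are within $3K$ of those of our marker in $Y$, so its type is $a_j$. Similarly, the second chain has a marker of type $b_j$ in $Y'$. These two markers have endpoints at distance at most $|u|+6K$. By Lemma~\ref{lem:chain}~(iv), no further marker lies between them. So they come from a single letter $t_j^{\pm1}$, adjacent to a vertex $v'$ of the second path. The element $w':=v'h_jz^{-b_j}u^{-1}$ satisfies $w'\zz=w\zz$ and $w'u\zz=wu\zz$. Thus $w'=w$ by \eqref{e:malnormal}, and $v'=v$.
\end{proof}

\section{Tame cones}

We now introduce the class of cones in which our induction takes place. Call $Q\subseteq G$ \emph{regular} if there are a finite set $\Sigma\subseteq G$ and $C\geq1$ such that every $q\in Q$ is reached by a sequence $e=v_0,\dotsc,v_l=q$ with $v_{k-1}^{-1}v_k\in\Sigma$ and $d(v_k,v_{k'})\geq|k-k'|/C-C$ for all $k,k'$. A regular set meets every ball in a finite set. It stays regular when multiplied on either side by a finite set.

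\begin{definition}
A quasi-lattice cone $P\subseteq G$ is called tame if there is $C\geq0$ such that the following hold.
\begin{enumerate}
\item[(T1)] $P$ is small and regular.
\item[(T2)] If $x\leq y$ and $x'\leq y'$, then $d(x,y)+d(x',y')\leq d(x,y')+d(x',y)+C$.
\item[(T3)] If $y$ is the join of a non-empty finite set $F$, then $(x|x')_y\leq C$ for some $x,x'\in F$, possibly equal.
\end{enumerate}
\end{definition}

The cone $\{e\}$ is tame. If $P$ is tame, then so is $tPt^{-1}$, because the map $x\mapsto xt$ identifies the two orders and moves every point by $|t|$.

For the rest of this section, fix a tame cone $P$ and a finite set $S\subseteq G$ containing $e$. Let $X$ be the set of all non-empty finite intersections of sets of the form $gP$ or $gSP$, with $g\in G$. For $J\in X$, let $\Min(J)$ be its set of minimal elements. The aim of this section is the following finiteness result.

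\begin{proposition}
\label{prop:finite}
For every $J\in X$, the set $\Min(J)$ is finite and $J=\Min(J)P$. The action of $G$ on $X$ is free and has finitely many orbits.
\end{proposition}

Since balls in $G$ may be infinite, we need a lemma.

\begin{lemma}
\label{lem:regular}
If $Q$ is regular, then $Q^{-1}Q$ meets every ball in a finite set.
\end{lemma}
\begin{proof}
Let $g=q^{-1}q'$ with $q,q'\in Q$ and $|g|\leq r$. There are uniform quasi-geodesics $\alpha$ from $e$ to $q^{-1}$ and $\beta$ from $g$ to $q^{-1}$, with steps in $\Sigma^{-1}$. By the Morse lemma, their Hausdorff distance is bounded by some $r'\geq r$ independent of $g$. Let $R,N$ be the acylindricity constants for $2r'$.

If $|q|<R$, then $|q'|<R+r$, which leaves finitely many possibilities for $g$. Otherwise, let $v$ be the first point of $\alpha$ with $|v|\geq R$, and let $gw$ be a point of $\beta$ within $r'$ of $v$. Both $v$ and $w$ are products of boundedly many elements of $\Sigma^{-1}$, so only finitely many pairs $(v,w)$ occur. If $g_1$ and $g_2$ give the same pair, then $g_1g_2^{-1}$ moves both $e$ and $v$ by at most $2r'$. So each pair comes from at most $N$ elements $g$.
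\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $J=\bigcap_la_lS_lP$, where each $S_l$ is $\{e\}$ or $S$. Then $J$ is the union of the sets $yP$, where $y$ runs through those joins $\bigvee_la_ls_l$, $s_l\in S_l$, which exist. This gives the first claim, and shows that every element of $\Min(J)$ is such a join. The stabilizer of $J$ acts freely on $\Min(J)$. So it is finite, hence trivial.

Next we bound the diameter of $\Min(J)$ independently of $J$. Let $y,y'\in\Min(J)$ and put $\beta_l:=d(a_l,y)-d(a_l,y')$. Each $a_l$ is within $O(1)$ of a lower bound of $y$, and also of a lower bound of $y'$. So (T2) gives
\begin{equation}
\label{e:beta}
\beta_l-\beta_{l'}=O(1)\quad\text{for all }l,l'.
\end{equation}
By (T3), we have $(a_l|a_{l'})_y=O(1)$ for some $l,l'$. By hyperbolicity, one of these indices, say $l$, satisfies $(a_l|y')_y=O(1)$. This means that $d(y,y')+\beta_l=O(1)$. Exchanging $y$ and $y'$, we find $l''$ with $d(y,y')-\beta_{l''}=O(1)$. Adding these estimates and using \eqref{e:beta}, we obtain $d(y,y')=O(1)$.

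Every orbit contains some $J$ with $e\in\Min(J)$. As $J$ lies in a translate of $SP$, the set $\Min(J)$ is then contained in the intersection of $(SP)^{-1}(SP)$ with a fixed ball. This intersection is finite by Lemma~\ref{lem:regular}.
\end{proof}

\section{Lower bounds and the right LCM property}

This section contains the inductive step.

\begin{proposition}
\label{prop:step}
Let $P$ be a tame cone and $S\subseteq G$ a finite set. Then there is a tame cone $P'\supseteq P$ with the following properties.
\begin{enumerate}
\item[(E1)] $S\subseteq aP'$ for some $a\in G$.
\item[(E2)] $pP'\cap qP'=(pP\cap qP)P'$ for all $p,q\in P$.
\item[(E3)] There is $q\in P'$ such that $pP'\cap qP'=\emptyset$ for all $p\in P\setminus\{e\}$.
\end{enumerate}
\end{proposition}

We may assume that $e\in S$. Since $S(P\cup P^{-1})$ is small, some element of $G$ is incomparable with all elements of $S$. After adding it to $S$, the set $SP$ is not a translate of $P$.

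Order the set $X$ from Proposition~\ref{prop:finite} by reverse inclusion. Two elements of $X$ with an upper bound then have a join, namely their intersection. Choose orbit representatives $J_0=P,J_1,\dotsc,J_n$ with $e\in\Min(J_i)$ for all $i$. Note that $n\geq1$. Let $D$ be the finite set $\bigcup_i\Min(J_i)$, so that $J_i\subseteq DP$ for all $i$.

\subsection{A cone in a free product}

Let $\hG$ be the free product of $G$ with the free group on $T_0,\dotsc,T_n$. Consider the bipartite graph $\cT$ with vertex set $\hG\amalg\hG/G$, in which $x\in\hG$ is joined to $xT_i^{-1}G$ for $0\leq i\leq n$. A walk without backtracking between elements of $\hG$ visits elements $x_0,\dotsc,x_m\in\hG$ with
\begin{equation}
\label{e:walk}
x_{k-1}^{-1}x_k=T_{i_k}^{-1}g_kT_{j_k},\qquad\text{where }g_k\in G,\quad(g_k,j_k)\neq(e,i_k),\quad j_k\neq i_{k+1}.
\end{equation}
By the normal form theorem for free products, $x_0\neq x_m$ if $m\geq1$. So $\cT$ is a forest. We call $(x_{k-1},x_k)$ a \emph{step} and $g_k$ its \emph{label}.

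The neighbours of a vertex $bG$ form a \emph{block}. We order the block by means of the bijection $bgT_i\mapsto gJ_i$ onto $X$. This order does not depend on the representative $b$. For $x,y\in\hG$, write $x\leq y$ if there is a geodesic in $\cT$ from $x$ to $y$ all of whose steps are increasing. This is a left invariant partial order. Indeed, the concatenation of two increasing geodesics can only backtrack if the two middle steps lie in the same block, and then these combine into one increasing step. Let $\hP:=\{x\in\hG:e\leq x\}$.

\begin{lemma}
\label{lem:tree}
$\hP$ is a quasi-lattice cone in $\hG$. Two elements of a block have an upper bound in $\hG$ if and only if they have one in the block, and the two joins agree. If $x$ and $x'$ have an upper bound, then the geodesic from $x$ to $x'$ consists of increasing steps, then at most one step between elements which have an upper bound in their block, and then decreasing steps.
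\end{lemma}
\begin{proof}
Let $x,x'\leq y$, and consider the centre of the tripod spanned by $x,x',y$ in $\cT$. If it is an element of $\hG$, call it $c$. Otherwise, its neighbours $v,v',w$ in the directions of $x,x',y$ lie in one block and satisfy $v,v'<w$. In that case, let $c$ be the join of $v$ and $v'$ in this block. In both cases $x,x'\leq c\leq y$, and the geodesic from $x$ to $x'$ has the stated shape.

The element $c$ does not depend on $y$. If the geodesic from $x$ to $x'$ has a step between incomparable elements, then $c$ is their join in their block. Otherwise, $c$ is the greatest element on the geodesic. So $c=x\vee x'$, and all claims follow.
\end{proof}

\subsection{Passing to $G$}

Put $W_1:=(DP)(DP)^{-1}$ and $W:=W_1W_1$. These sets are small and symmetric, and they contain $DP$. Choose $t_0,\dotsc,t_n$ as in Proposition~\ref{prop:paths}. Let $\varphi\colon\hG\to G$ be the homomorphism which is the identity on $G$ and sends $T_i$ to $t_i$. By \eqref{e:walk}, it sends geodesics with labels in $W$ to paths. Set $Q:=\varphi(\hP)$.

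\begin{lemma}
\label{lem:injective}
The map $\varphi$ is injective on $\hP\hP^{-1}$, and $Q$ is a quasi-lattice cone in $G$.
\end{lemma}
\begin{proof}
If the ends of a step $T_i^{-1}gT_j$ have an upper bound, then $J_i\cap gJ_j\neq\emptyset$, so $g\in W_1$. Every $x\in\hP\hP^{-1}$ has a common upper bound with $e$. By Lemma~\ref{lem:tree}, the geodesic from $e$ to $x$ has labels in $W_1$. Hence the geodesic between two distinct elements of $\hP\hP^{-1}$ has labels in $W$, and their images are distinct by Proposition~\ref{prop:paths}~(a). In particular, $Q$ is a cone.

Let $g\in G$ with $Q\cap gQ\neq\emptyset$, and let $\hat g$ be its unique preimage in $\hP\hP^{-1}$. If $\varphi(p)=g\varphi(q)$ with $p,q\in\hP$, then $pq^{-1}=\hat g$. Therefore $Q\cap gQ=\varphi(\hP\cap\hat g\hP)=\varphi(e\vee\hat g)Q$.
\end{proof}

\begin{lemma}
\label{lem:tame}
The cone $Q$ is tame.
\end{lemma}
\begin{proof}
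In this proof, $\leq$ on $G$ refers to $Q$, and (a), (b), (c) refer to Proposition~\ref{prop:paths}. An increasing step $T_i^{-1}gT_j$ satisfies $g\in gJ_j\subseteq J_i\subseteq DP$. So any $x\leq y$ are joined by a path with strictly increasing vertices and with labels $g_k\in DP$.

(T1) By (a), $Q$ is small. The set $\bigcup_{i,j}t_i^{-1}DPt_j$ is regular. So we can join consecutive vertices $x_{k-1},x_k$ of an increasing path by uniform quasi-geodesics, with steps in a fixed finite set. The number of steps is at most a constant times $|g_k|+1$. Let $v$ lie on the $k$th and $v'$ on the $l$th of these quasi-geodesics, where $k<l$. By (b) and the Morse lemma,
$$d(x_{k-1},x_l)\geq d(x_{k-1},v)+d(v,x_k)+d(x_k,x_{l-1})+d(x_{l-1},v')+d(v',x_l)-O(1).$$
Hence $d(v,v')\geq d(v,x_k)+d(x_k,x_{l-1})+d(x_{l-1},v')-O(1)$. Together with (a), this shows that the concatenation is a uniform quasi-geodesic. So $Q$ is regular.

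(T2) Write $E(x,y,x',y'):=d(x,y)+d(x',y')-d(x,y')-d(x',y)$. Let $x\leq y$ and $x'\leq y'$ be joined by increasing paths $\gamma$ and $\gamma'$, and suppose that $E:=E(x,y,x',y')$ is large. Approximate the geodesics between these four points by a tree. We find a segment $\sigma\subseteq[x,y]$ of length $E/2-O(1)$ which $[x',y']$ follows at distance $O(1)$ in the opposite direction. For $v\in\sigma$, the numbers $(x|y')_v$ and $(y|x')_v$ are, up to $O(1)$, the distances from $v$ to the two ends of $\sigma$.

By (b), applied to subpaths, the vertices of $\gamma$ lie within $O(1)$ of $[x,y]$, and they occur along it in their given order, up to an error $O(1)$. The same holds for $\gamma'$ and $[x',y']$. Say that a vertex of $\gamma$ or $\gamma'$ lies \emph{over} $\sigma$ if a nearest point on its geodesic lies in $\sigma$, or in the corresponding segment of $[x',y']$, respectively. Shorten $\sigma$ by a sufficiently large constant at both ends. Then (c), applied to each path and the reversal of the other, shows that every vertex over $\sigma$ belongs to both $\gamma$ and $\gamma'$.

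Two such vertices $v,w$ which are far apart would occur in opposite orders on $\gamma$ and $\gamma'$, giving $v<w<v$. So the vertices over $\sigma$ form a set of diameter $O(1)$, and $\sigma$ has a subsegment of length $E/4-O(1)$ over which there are no vertices. There are consecutive vertices $v<w$ of $\gamma$ lying before and after this subsegment. Similarly, there are such vertices $v'<w'$ of $\gamma'$ for the opposite direction. Thus
$$E(v,w,v',w')\geq E/2-O(1).$$
On the other hand, $v^{-1}w\in t_i^{-1}DPt_j$ for some $i,j$. So $v$ and $w$ are within $O(1)$ of points $a$ and $ap$ with $p\in P$, and likewise for $v'$ and $w'$. By (T2) for $P$, the number $E(v,w,v',w')$ is bounded above by a constant. Hence so is $E$.

(T3) By translation, assume that the join of $F$ is $e$. We may also assume $e\notin F$. Each $x\in F$ has a unique preimage $\hat x\in\hP^{-1}$. The join of the $\hat x$ lies in $\hP^{-1}$ and maps to an upper bound of $F$, so it is $e$. Let $v_x\in\hG$ be the last element before $e$ on the geodesic from $\hat x$ to $e$. Then the join of the $v_x$ is also $e$. In particular, they are not all equal.

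If the geodesics from some $\hat x$ and $\hat x'$ reach $e$ through different blocks, then they combine into a geodesic through $e$, and $(x|x')_e=O(1)$ by (b).

Otherwise, all $v_x$ lie in the block of one vertex $T_j^{-1}G$, in which $e$ corresponds to $J_j$. Write $v_x=T_j^{-1}g_xT_{i_x}$. By Lemma~\ref{lem:tree}, we have $J_j=\bigcap_xg_xJ_{i_x}$. Choose $m_x\in\Min(J_{i_x})$ with $e\in g_xm_xP$. With respect to $P$, the join of the elements $g_xm_x$ lies in $J_j$ and below $e$. So it equals $e$, because $e\in\Min(J_j)$. By (T3) for $P$, there are $x,x'$ with $(g_xm_x|g_{x'}m_{x'})_e=O(1)$. Writing $w_x:=\varphi(v_x)=t_j^{-1}g_xt_{i_x}$, we get
\begin{equation}
\label{e:w}
(w_x|w_{x'})_e=O(1).
\end{equation}
If $v_x=v_{x'}$, then $|w_x|=O(1)$, and \eqref{e:w} holds for every choice of $x'$. So we may assume $v_x\neq v_{x'}$. The geodesic from $\hat x$ to $\hat x'$ then passes through $v_x$ and $v_{x'}$, and has labels in $W_1$. By (b) and \eqref{e:w},
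$$d(x,x')\geq d(x,w_x)+d(w_x,w_{x'})+d(w_{x'},x')-O(1)\geq|x|+|x'|-O(1).$$
Thus $(x|x')_e=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Set $P':=t_0Qt_0^{-1}$. This cone is tame by Lemma~\ref{lem:tame}. By Lemma~\ref{lem:injective}, the map $x\mapsto t_0\varphi(x)t_0^{-1}$ is a monoid isomorphism $\hP\to P'$.

In the block of $T_0^{-1}G$, the element $T_0^{-1}gT_0$ corresponds to $gP$. So $T_0^{-1}PT_0\subseteq\hP$, and our isomorphism sends $T_0^{-1}pT_0$ to $p$. Hence $P\subseteq P'$, and (E2) follows from Lemma~\ref{lem:tree}.

For (E1), write $SP=gJ_i$. In the block of $G$, we have $gT_i\leq sT_0$ for all $s\in S$. Therefore $S\subseteq gt_it_0^{-1}P'$.

For (E3), note that $J_0\subsetneq J_1$, so $e<T_1^{-1}T_0$ in the block of $T_1^{-1}G$. For $p\in P\setminus\{e\}$, the geodesic from $T_0^{-1}pT_0$ to $T_1^{-1}T_0$ consists of a decreasing step followed by an increasing step. By Lemma~\ref{lem:tree}, these elements have no common upper bound. So we can take for $q$ the image of $T_1^{-1}T_0$ in $P'$.
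\end{proof}

\section{Amenability and nuclearity}

Let $S_0\subseteq S_1\subseteq\dotsb$ be finite sets with union $G$. Put $P_0:=\{e\}$, and obtain $P_{n+1}$ by applying Proposition~\ref{prop:step} to $P_n$ and $S_n$. Define $P_\infty:=\bigcup_nP_n$.

\begin{theorem}
\label{thm:nuclear}
$P_\infty$ is a quasi-lattice cone, $G=P_\infty^{-1}P_\infty$, and $C^*_\lambda(P_\infty)$ is nuclear.
\end{theorem}

We first treat the individual stages.

\begin{lemma}
\label{lem:amenable}
If $P$ is a tame cone, then $G$ acts amenably on its space $\Omega$ of ideals.
\end{lemma}
\begin{proof}
Let $\omega$ be a non-principal ideal, and let $y_1\leq y_2\leq\dotsb$ be cofinal in $\omega$. This sequence takes each value only finitely often. As $P$ is regular, $d(y_1,y_k)\to\infty$. Applying (T2) to $y_1\leq y_k$ and $y_k\leq y_l$ gives
$$(y_k|y_l)_{y_1}\geq d(y_1,y_k)-C/2\quad\text{for }k\leq l.$$
So $(y_k)$ converges to a point $\xi(\omega)\in\partial G$. Any two such cofinal sequences have subsequences which interleave. Hence $\xi$ is well-defined and $G$-equivariant. It is Borel, since we can take for $y_k$ the join of the first $k$ elements of $\omega$ in a fixed enumeration of $G$.

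By \cite[Theorem~1.1]{Osin}, the stabilizer of a point of $\partial G$ is virtually cyclic or has bounded orbits. In the second case, it moves the points of a quasi-geodesic ray by a uniformly bounded amount, so it is finite by acylindricity. Thus $G\curvearrowright\partial G$ has amenable stabilizers, and its orbit relation is hyperfinite by Theorem~\ref{thm:Oya}. Such an action is amenable in Zimmer's sense for every quasi-invariant measure \cite{AEG}, and this property passes to extensions \cite{Zim}. So it holds on the set of non-principal ideals. It also holds on the free orbit of principal ideals. Hence $G\curvearrowright\Omega$ is measurewise amenable, and therefore amenable by \cite[Theorem~3.3.7]{AR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nuclear}]
An increasing union of cones is a cone. By (E1), every finite subset of $G$ has a lower bound, so $G=P_\infty^{-1}P_\infty$. By (E2) and induction,
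\begin{equation}
\label{e:limit}
pP_\infty\cap qP_\infty=(pP_n\cap qP_n)P_\infty\quad\text{for all }p,q\in P_n.
\end{equation}
So $P_\infty$ is right LCM, and hence a quasi-lattice cone. Moreover, \eqref{e:limit} says that the left regular representation of $P_\infty$ restricts to a Nica covariant representation of $P_n$. By Lemma~\ref{lem:amenable} and (G2), this restriction generates a nuclear subalgebra of $C^*_\lambda(P_\infty)$. These subalgebras increase and have dense union, so $C^*_\lambda(P_\infty)$ is nuclear.
\end{proof}

\section{K-theory, classification and applications}

\subsection{K-theory and classification}

Let $P:=P_\infty$, and let $\Omega$ be its space of ideals. By Theorem~\ref{thm:nuclear} and (G2), the action $G\curvearrowright\Omega$ is amenable.

\begin{theorem}
\label{thm:main}
For every countable, torsion-free, acylindrically hyperbolic group $G$, the monoid $P$ is a quasi-lattice cone with $G=P^{-1}P$ and $C^*_\lambda(P)\cong\cO_\infty$.
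\end{theorem}

Two more lemmas are needed.

\begin{lemma}
\label{lem:compress}
For every compact set $A\subseteq\Omega$ and every non-empty open set $U\subseteq\Omega$, there is $h\in G$ with $hA\subseteq U$.
\end{lemma}
\begin{proof}
The set $A$ is covered by finitely many $V_g$. Taking a common lower bound, we find $a\in G$ with $A\subseteq V_a$. The set $U$ contains a basic open set $V_g\setminus\bigcup_{p\in F}V_{gp}$, where $F\subseteq P\setminus\{e\}$ is finite. Choose $n$ with $F\subseteq P_n$. By (E3) and \eqref{e:limit}, there is $q\in P_{n+1}$ with $pP\cap qP=\emptyset$ for all $p\in F$. Then $V_{gq}\subseteq U$, and we can take $h:=gqa^{-1}$.
\end{proof}

\begin{lemma}
\label{lem:K}
We have $(K_0(C^*_\lambda(P)),[1]_0,K_1(C^*_\lambda(P)))\cong(\Zz,1,\{0\})$.
\end{lemma}
\begin{proof}
The sets $V_g$ generate the compact open subsets of $\Omega$ and are closed under non-empty intersections. No $V_g$ is a union of strictly smaller sets $V_h$, because none of those contains the ideal $gP^{-1}$. So the $V_g$ form a regular basis in the sense of \cite{CEL}, on which $G$ acts freely and transitively. By \cite[\S~3]{CEL}, there is an isomorphism
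$$K_*(c_0(G)\rtimes_rG)\cong K_*(C_0(\Omega)\rtimes_rG)$$
sending $[1_{\{e\}}]_0$ to $[1_{V_e}]_0$, provided that $G$ satisfies the Baum-Connes conjecture with the two coefficient algebras $c_0(G)$ and $C_0(\Omega)$. This holds by \cite{Tu,CEO}, because both actions are amenable. Since $c_0(G)\rtimes_rG\cong\mathcal K(\ell^2G)$, the claim follows from (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nuclear}, it remains to identify the separable nuclear C*-algebra $C^*_\lambda(P)$. The action $G\curvearrowright\Omega$ is minimal by Lemma~\ref{lem:compress}. So the boundary of $P$, that is, the closure of the maximal ideals in $V_e$, is all of $V_e$. By Laca's theorem \cite{Laca}, this implies that $C^*_\lambda(P)$ is simple and purely infinite. It satisfies the UCT by \cite{Tu}, as it is the C*-algebra of an amenable groupoid. Now Lemma~\ref{lem:K} and the Kirchberg-Phillips theorem \cite{Phi} give $C^*_\lambda(P)\cong\cO_\infty$.
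\end{proof}

\subsection{Applications}

\begin{corollary}
\label{cor:groups}
Each of the following properties is realized by some countable right LCM monoid $P$ which embeds into a group, has no non-trivial units and satisfies $C^*_\lambda(P)\cong\cO_\infty$.
\begin{enumerate}
\item[(i)] Every homomorphism from $P$ to an amenable group has finite image. In particular, every homomorphism from $P$ to a cone in an amenable group is trivial.
\item[(ii)] Every group containing $P$ contains a copy of a prescribed countable torsion-free group $H$.
\item[(iii)] $P$ has a finitely presented group of left fractions, $P$ embeds into no exact group, and $C^*_\rho(P)$ is not exact.
\end{enumerate}
\end{corollary}
\begin{proof}
We combine Theorem~\ref{thm:main} with Lemma~\ref{lem:fractions}. For (i), let $G$ be a torsion-free cocompact lattice in ${\rm Sp}(2,1)$. It is hyperbolic and has property (T), so its amenable quotients are finite. A finite submonoid of a group is a subgroup, and is therefore trivial if it lies in a cone.

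For (ii), we may assume that $H$ is non-trivial. Take $G=H*\Zz$, which acts acylindrically and non-elementarily on its Bass-Serre tree.

For (iii), take $G=H*\Zz$ with $H$ finitely presented, torsion-free and not exact. Such groups exist by \cite{Sap}. Exactness passes to subgroups of groups and to quotients of C*-algebras, which gives both claims.
\end{proof}

\begin{corollary}
\label{cor:action}
Every countable, torsion-free, acylindrically hyperbolic group has an amenable, topologically free action on the non-compact locally compact Cantor space under which every compact set can be moved into every non-empty open set. The crossed product is stably isomorphic to $\cO_\infty$.
\end{corollary}
\begin{proof}
The space $\Omega$ is second countable, locally compact and totally disconnected. Each $V_g$ is infinite, so $\Omega$ has no isolated points by Lemma~\ref{lem:compress}. The same lemma shows that $\Omega$ is not compact, because $V_e\neq\Omega$. The action is topologically free since it has a dense free orbit. The remaining claims follow from Lemma~\ref{lem:compress}, (G1), (G2) and Theorem~\ref{thm:main}.
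\end{proof}

\setlength{\parskip}{0cm}
\begin{thebibliography}{99}

\bibitem{AD} C. Abbott and F. Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. 291 (2019), 555--568.

\bibitem{AEG} S. Adams, G. A. Elliott and T. Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. 344 (1994), 803--822.

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 1--64.

\bibitem{CEO} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Shapiro's lemma for topological K-theory of groups}, Comment. Math. Helv. 78 (2003), 203--225.

\bibitem{ChL} C. Chen and X. Li, \emph{Semigroup C*-algebras arising from graphs of monoids}, Int. Math. Res. Not. (2023), arXiv:2111.11151.

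\bibitem{CL} J. Crisp and M. Laca, \emph{On the Toeplitz algebras of right-angled and finite-type Artin groups}, J. Aust. Math. Soc. 72 (2002), 223--245.

\bibitem{CEL} J. Cuntz, S. Echterhoff and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013), 747--784.

\bibitem{CELY} J. Cuntz, S. Echterhoff, X. Li and G. Yu, \emph{K-theory for group C*-algebras and semigroup C*-algebras}, Oberwolfach Seminars 47, Birkh\"auser, 2017.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{Deh} P. Dehornoy, \emph{The group of fractions of a torsion free lcm monoid is torsion free}, J. Algebra 281 (2004), 303--305.

\bibitem{DW} P. Dehornoy and F. Wehrung, \emph{Multifraction reduction III: the case of interval monoids}, J. Comb. Algebra 1 (2017), 341--370.

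\bibitem{DL} A. Dor-On and B. Li, \emph{A Nica-amenable submonoid of a group which fails to embed in an amenable group}, preprint, arXiv:2609.12187.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{HNSY} A. an Huef, B. Nucinkis, C. F. Sehnem and D. Yang, \emph{Nuclearity of semigroup C*-algebras}, J. Funct. Anal. 280 (2021), 108793.

\bibitem{Laca} M. Laca, \emph{Purely infinite simple Toeplitz algebras}, J. Operator Theory 41 (1999), 421--435.

\bibitem{LR} M. Laca and I. Raeburn, \emph{Semigroup crossed products and the Toeplitz algebras of nonabelian groups}, J. Funct. Anal. 139 (1996), 415--440.

\bibitem{Li} X. Li, \emph{Nuclearity of semigroup C*-algebras and the connection to amenability}, Adv. Math. 244 (2013), 626--662.

\bibitem{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

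\bibitem{Nica} A. Nica, \emph{C*-algebras generated by isometries and Wiener-Hopf operators}, J. Operator Theory 27 (1992), 17--52.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Oya} K. Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically hyperbolic groups}, Forum Math. Sigma 12 (2024).

\bibitem{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple C*-algebras}, Doc. Math. 5 (2000), 49--114.

\bibitem{Sap} M. Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer. Math. Soc. 27 (2014), 1--42.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum-Connes pour les feuilletages moyennables}, K-Theory 17 (1999), 215--264.

\bibitem{Weh} F. Wehrung, \emph{Gcd-monoids arising from homotopy groupoids}, Semigroup Forum 97 (2018), 493--522.

\bibitem{Zim} R. J. Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. 27 (1978), 350--372.

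\end{thebibliography}

\end{document}
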